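\documentclass[a4paper,10pt]{amsart}

\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{problem}{Problem}

\newcommand{\cF}{\mathcal{F}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cS}{\mathcal{S}}

\title{A short proof of the reduction theorem for digraph splitting}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Stiebitz and Alon asked whether some minimum out-degree $F(s,t)$ forces a digraph to split into two non-empty parts of minimum out-degree at least $s$ and $t$. Christoph, Petrova and Steiner reduced this question to the case $s=t=2$ by showing that $F(s,t)<\frac{e^2}{3}F(2,2)^6\max\{s,t\}$ whenever $F(2,2)$ is finite, and they bounded $F(s,1)$ in terms of $F(2,1)$ in the same way.

We derive both results from one explicit construction, with no use of probability or expansion. The argument also gives the stronger bounds $F(s,t)\le F(2,2)\max\{s,t\}$ and $F(s,1)\le F(2,1)\,s$.
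\end{abstract}

\maketitle

\section{Introduction}

Splitting problems ask for a partition of the vertices of a graph in which each part satisfies a prescribed degree bound. For undirected graphs, the two basic questions have exact answers. Lov\'asz~\cite{lovasz} showed that maximum degree at most $s+t+1$ allows a split into parts of maximum degree at most $s$ and $t$. Stiebitz~\cite{stiebitz}, confirming a conjecture of Thomassen~\cite{thomassen1}, showed that minimum degree at least $s+t+1$ allows a split into non-empty parts of minimum degree at least $s$ and $t$.

Neither theorem survives when degrees are replaced by out-degrees; see Alon's survey~\cite{alon}. Throughout, digraphs are finite and have no loops or parallel arcs. We write $N_D^+(v)$ and $d_D^+(v)$ for the out-neighborhood and out-degree of a vertex $v$, and $\delta^+(D)$ for the minimum out-degree of $D$.

\paragraph{\textbf{Maximum out-degree.}}
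Examples of Thomassen~\cite{thomassen3} show that two parts need not suffice to lower the maximum out-degree at all. With three parts, it can always be lowered by a factor of $\frac23$~\cite{alon}. The Majority Coloring Conjecture of Kreutzer, Oum, Seymour, van der Zypen and Wood~\cite{kreutzer} asks for three parts such that each vertex shares its part with at most half of its out-neighbors.

\paragraph{\textbf{Minimum out-degree.}}
Constructions of Alon~\cite{alon0} and Steiner~\cite{steiner} show that minimum out-degree $s+t+1$ does not guarantee parts of minimum out-degree at least $s$ and $t$. Chen and Wang~\cite{chenwang} recently strengthened Steiner's result. Stiebitz~\cite{stiebitz0} and Alon~\cite{alon2,alon} asked whether any bound is enough.

\begin{problem}\label{prob:main}
Given integers $s,t\ge1$, is there an integer $d$ such that the vertices of every digraph $D$ with $\delta^+(D)\ge d$ can be partitioned into non-empty sets $A,B$ with $\delta^+(D[A])\ge s$ and $\delta^+(D[B])\ge t$?
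\end{problem}

Let $F(s,t)$ be the least such $d$, or $\infty$ if there is none. By definition, $F$ is non-decreasing in each argument. Thomassen's theorem on two disjoint cycles~\cite{thomassen2} gives $F(1,1)=3$, and the answer is positive for tournaments~\cite{abb,yang}. To our knowledge, it is still open whether $F(2,1)$ and $F(2,2)$ are finite. Christoph, Petrova and Steiner~\cite{cps} proved that these two values control the others: if $F(2,2)$, respectively $F(2,1)$, is finite, then
\begin{equation}\label{eq:cps}
F(s,t)<\frac{e^2}{3}\,F(2,2)^6\max\{s,t\},
\qquad\text{respectively}\qquad
F(s,1)<\frac{e^2}{3}\,F(2,1)^6\,s.
\end{equation}
Their proof replaces the arcs leaving each vertex by an acyclic gadget, splits the enlarged digraph, and restricts the partition to the original vertices. This is done twice. A tree raises the guaranteed out-degree from $2$ to $4$, and a chain of random bipartite graphs with an expansion property raises it from $3$ to $s$.

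\paragraph{\textbf{Our result.}}
We keep the strategy of~\cite{cps}, but use a single explicit gadget whose analysis consists of choosing a smallest set family. This proves the following theorem, which implies~\eqref{eq:cps} because $e^2>3$.

\begin{theorem}\label{thm:main}
Let $s,t\ge1$ be integers.
\begin{enumerate}[label=(\arabic*)]
\item\label{part:two} If $F(2,2)$ is finite, then
\[
s+t+1\le F(s,t)\le F(2,2)\cdot\max\{s,t\},
\]
and so $F(s,t)=\Theta(s+t)$.
\item\label{part:one} If $F(2,1)$ is finite, then
\[
s+2\le F(s,1)\le F(2,1)\cdot s,
\]
and so $F(s,1)=\Theta(s)$.
\end{enumerate}
\end{theorem}

The idea behind the gadget is to discard the members of a list one at a time, and it is borrowed from other areas. It is the induction in the interpolation theorem of Baker and Pixley~\cite{bakerpixley} for near-unanimity operations, and a similar recursion appears in work of Hirt and Maurer~\cite{hirtmaurer} on secure computation. Closest to our use is the fact, due to Cohen et al.~\cite{cohen}, that the Boolean function ``at least $m+1$ out of $m(k-1)+1$'' can be built from gates ``at least $2$ out of $k$''. Kozachinskiy and Podolskii~\cite[Section~1.5]{kp} present the underlying argument as an elimination game. Our contribution is to apply this idea to Problem~\ref{prob:main}, in a form that creates no parallel arcs and treats all thresholds at once. The proof below relies on none of the cited results.

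\section{Proof of Theorem~\ref{thm:main}}

The construction is contained in the following lemma.

\begin{lemma}\label{lem:gadget}
For every digraph $D$ and every integer $m\ge1$, there is a digraph $D'$ with $V(D)\subseteq V(D')$ that has the following properties.
\begin{enumerate}[label=(\roman*)]
\item\label{degree} $\delta^+(D')\ge\delta^+(D)/m$.
\item\label{restrict} If $r\ge0$ is an integer and $W'\subseteq V(D')$ is a non-empty set with $\delta^+(D'[W'])>r$, then $W:=W'\cap V(D)$ is non-empty and $\delta^+(D[W])>mr$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\cM$ be the family of all subsets of $V(D)$ of size at most $m$. The vertices of $D'$ are the pairs $(v,\cF)$ with $v\in V(D)$ and $\cF\subseteq\cM$, and we identify each $v\in V(D)$ with $(v,\cM)$. The out-neighbors of $(v,\cF)$ are
\begin{enumerate}[label=(\alph*)]
\item\label{down} the pairs $(v,\cF\setminus\{S\})$ with $S\in\cF$, and
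\item\label{out} the vertices $u=(u,\cM)$ with $u\in N_D^+(v)\setminus\bigcup\cF$.
\end{enumerate}
These are distinct from each other and from $(v,\cF)$. Since the members of $\cF$ have size at most $m$, we have
\[
d_D^+(v)\le m|\cF|+\bigl|N_D^+(v)\setminus{\textstyle\bigcup}\cF\bigr|\le m\cdot d_{D'}^+\bigl((v,\cF)\bigr),
\]
which proves~\ref{degree}.

For~\ref{restrict}, first take a pair in $W'$ whose second entry has the fewest members. It has an out-neighbor in $W'$, which cannot be of type~\ref{down} and therefore lies in $V(D)$. Thus $W$ is non-empty.

Now suppose that some $v\in W$ satisfies $|N_D^+(v)\cap W|\le mr$. Then $N_D^+(v)\cap W$ is covered by a family $\cS\subseteq\cM$ with $|\cS|\le r$. Choose a smallest family $\cF$ such that
\[
\cS\subseteq\cF\qquad\text{and}\qquad(v,\cF)\in W'.
\]
This is possible because $\cM$ meets both conditions. As $\cF$ covers $N_D^+(v)\cap W$, no out-neighbor of $(v,\cF)$ of type~\ref{out} lies in $W'$. By the minimality of $\cF$, an out-neighbor $(v,\cF\setminus\{S\})$ of type~\ref{down} can lie in $W'$ only if $S\in\cS$. Hence $(v,\cF)$ has at most $r$ out-neighbors in $W'$, contradicting $\delta^+(D'[W'])>r$.
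\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $a,b\ge0$ and $m\ge1$ be integers such that $k:=F(a+1,b+1)$ is finite. We show that
\begin{equation}\label{eq:scale}
F(ma+1,mb+1)\le m(k-1)+1\le mk.
\end{equation}
Given a digraph $D$ with $\delta^+(D)>m(k-1)$, take $D'$ from Lemma~\ref{lem:gadget}. By~\ref{degree} we have $\delta^+(D')>k-1$, that is, $\delta^+(D')\ge k$. So $V(D')$ has a partition into non-empty sets $A',B'$ with $\delta^+(D'[A'])>a$ and $\delta^+(D'[B'])>b$. The sets $A:=A'\cap V(D)$ and $B:=B'\cap V(D)$ partition $V(D)$. By~\ref{restrict}, they are non-empty and satisfy $\delta^+(D[A])>ma$ and $\delta^+(D[B])>mb$. This proves~\eqref{eq:scale}.

Taking $(a,b,m)=(1,1,\max\{s,t\})$ gives $F(s,t)\le F(m+1,m+1)\le m\,F(2,2)$, the upper bound in~\ref{part:two}. Taking $(a,b,m)=(1,0,s)$ gives $F(s,1)\le F(s+1,1)\le s\,F(2,1)$, the upper bound in~\ref{part:one}.

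Finally, the complete digraph on $s+t+1$ vertices has minimum out-degree $s+t$, while parts of minimum out-degree at least $s$ and $t$ need at least $s+t+2$ vertices in total. Hence $F(s,t)\ge s+t+1$, which gives both lower bounds.
\end{proof}

\begin{thebibliography}{99}

\bibitem{alon0}
N.~Alon, A note on subdigraphs of digraphs with large outdegrees, \emph{Discrete Math.} 49 (1984), 321--322.

\bibitem{alon2}
N.~Alon, Disjoint directed cycles, \emph{J. Combin. Theory Ser. B} 68 (1996), 167--178.

\bibitem{alon}
N.~Alon, Splitting digraphs, \emph{Combin. Probab. Comput.} 15 (2006), 933--937.

\bibitem{abb}
N.~Alon, J.~Bang-Jensen and S.~Bessy, Out-colourings of digraphs, \emph{J. Graph Theory} 93 (2020), 88--112.

\bibitem{bakerpixley}
K.~A.~Baker and A.~F.~Pixley, Polynomial interpolation and the Chinese remainder theorem for algebraic systems, \emph{Math. Z.} 143 (1975), 165--174.

\bibitem{chenwang}
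B.~Chen and L.~Wang, Prescribed-order subdigraphs with large minimum out-degree, arXiv:2608.09728 (2026).

\bibitem{cps}
M.~Christoph, K.~Petrova and R.~Steiner, A note on digraph splitting, \emph{Combin. Probab. Comput.} 34 (2025), 559--564; arXiv:2310.08449.

\bibitem{cohen}
G.~Cohen, I.~B.~Damg{\aa}rd, Y.~Ishai, J.~K\"olker, P.~B.~Miltersen, R.~Raz and R.~D.~Rothblum, Efficient multiparty protocols via log-depth threshold formulae, in \emph{Advances in Cryptology -- CRYPTO 2013}, Springer, 2013.

\bibitem{hirtmaurer}
M.~Hirt and U.~Maurer, Player simulation and general adversary structures in perfect multiparty computation, \emph{J. Cryptology} 13 (2000), 31--60.

\bibitem{kp}
A.~Kozachinskiy and V.~Podolskii, Multiparty Karchmer--Wigderson games and threshold circuits, arXiv:2002.07444 (2020).

\bibitem{kreutzer}
S.~Kreutzer, S.~Oum, P.~Seymour, D.~van der Zypen and D.~R.~Wood, Majority colourings of digraphs, \emph{Electron. J. Combin.} 24 (2017), \#P2.25.

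\bibitem{lovasz}
L.~Lov\'asz, On decomposition of graphs, \emph{Studia Sci. Math. Hungar.} 1 (1966), 237--238.

\bibitem{steiner}
R.~Steiner, Subdigraphs of prescribed size and out-degree, \emph{J. Graph Theory} 105 (2024), 78--82.

\bibitem{stiebitz0}
M.~Stiebitz, Decomposition of graphs and digraphs, \emph{KAM Series} 95-309 (1995).

\bibitem{stiebitz}
M.~Stiebitz, Decomposing graphs under degree constraints, \emph{J. Graph Theory} 23 (1996), 321--324.

\bibitem{thomassen2}
C.~Thomassen, Disjoint cycles in digraphs, \emph{Combinatorica} 3 (1983), 393--396.

\bibitem{thomassen1}
C.~Thomassen, Graph decomposition with constraints on the connectivity and minimum degree, \emph{J. Graph Theory} 7 (1983), 165--167.

\bibitem{thomassen3}
C.~Thomassen, Even cycles in directed graphs, \emph{European J. Combin.} 6 (1985), 85--89.

\bibitem{yang}
D.~Yang, Y.~Bai, G.~Wang and J.~Wu, On splitting digraphs, \emph{European J. Combin.} 71 (2018), 174--179.

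\end{thebibliography}

\end{document}
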